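# Equilibrium in Interacting Principal-Agent Games: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** When several principals design mechanisms at once, what is incentive compatible for one team depends on what the other teams do, and equilibrium may fail to exist. Roberson (2026) proved that, with compact metric type and decision spaces, an equilibrium exists once each agent is allowed ex ante regret $\varepsilon>0$. We give a short proof of this theorem under the same hypotheses, including its extension to unrestricted reporting strategies. One formula for the value of deviating supplies all the required regularity, and a fine on excess regret turns the principals' interaction into an ordinary concave game. We also give a short proof of Roberson's exact-equilibrium theorem for one-member contests, and show that its pooling, monotonicity, and Lipschitz hypotheses can be dropped.

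## 1 Introduction

The incentives a firm can give its employees depend on how its rivals behave, and that behavior depends on the incentives the rivals provide. Principals who design mechanisms simultaneously therefore play a generalized game in the sense of Debreu (1952): each one's choice affects which choices are feasible for the others.

Such a game need not have an equilibrium. In an example of Myerson (1982), an arbitrarily small change in one mechanism makes the rival's preferred mechanism infeasible. Roberson (2026) restores existence by letting principals optimize exactly over mechanisms that leave each agent an expected regret of at most $\varepsilon>0$. His theorem allows continuous types, hidden actions, and correlation within and across teams.

His proof, the only earlier one we know, establishes continuity of the feasible-mechanism correspondences. It represents misreports by absolutely continuous kernels, and it regularizes action rules through the measurable maximum theorem and the theorems of Lusin and Dugundji. It then uses the Arzelà–Ascoli theorem, a lower-hemicontinuity construction, and Berge's theorem to reach a fixed point. A further argument handles null sets of reports.

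We replace this development with two observations.

First, the true type and the rivals' mechanisms enter an agent's deviation problem only through one continuous payoff function. With that function fixed, the value of deviating is a supremum of continuous linear functionals of the principal's own mechanism. The same calculation identifies a null set of reports, independent of the true type and of the rivals, that accounts for the whole difference between almost-everywhere and unrestricted deviations.

Second, a principal can remove excess regret by mixing with a baseline mechanism, at a cost bounded by a constant times the excess. A larger fine therefore enforces the constraint exactly. The game with fines has fixed strategy sets and concave payoffs, so no correspondence has to be studied.

We then turn to Roberson's second result, exact equilibrium in contests between one-member teams. There the only constraint that depends on the rivals is the budget, and an optimizing principal satisfies it without being required to. This gives a shorter proof of a stronger statement.

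Section 2 reviews earlier work, and Section 3 illustrates the fine in Myerson's example. Sections 4 and 5 set out the model and assumptions. Sections 6 and 7 state the two theorems, and Section 8 concludes. The complete proofs are in Appendices A and B.

## 2 Related Literature

The argument draws on three lines of work.

The first concerns equilibrium among principals. Myerson (1982) introduced the problem and used positive incentive tolerances to construct quasi-equilibria in finite environments. The model below and Theorem 1 are due to Roberson (2026), as is Theorem 2 under additional hypotheses. We retain several of his devices: the product reference measure, mixing with a baseline mechanism, redirecting exceptional reports, and, in the contest, conditional means and proportional rewards. We assume none of his results.

The second concerns strategies represented by probability laws. This approach comes from Milgrom and Weber (1985) and Balder (1988). Kadan, Reny, and Swinkels (2017) apply it to mechanisms, with incentive constraints imposed almost everywhere. Our Lemma 1 is a version of the known fact that the value of a decision problem is semicontinuous in the joint law of state and signal; see Yüksel and Linder (2012). We prove the form we need.

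The third concerns the removal of constraints. Exact penalties go back to Eremin (1967) and Zangwill (1967). Facchinei and Pang (2006) and Ba and Pang (2018) develop them for finite-dimensional generalized games, the latter under Slater-type conditions among others. Our penalty is of this kind. We solve the penalized game in the standard way, by applying the inequality of Fan (1972) to the function of Nikaidô and Isoda (1955). In the contest we delete unprofitable contracts from a menu, as in Carlier and Zhang (2020, Proposition 3.1), who trace the idea to Monteiro and Page (1998) and Carlier (2001).

Our contribution is the proof of Theorem 1 built from these elements and the formula in Lemma 2, together with the observation that the contest's budget constraint is redundant.

## 3 Myerson's Example

Each of two principals has one agent, whose type is $A$ or $B$, independently and with equal probability. The principal selects $A$, $B$, or $C$. The payoffs to agent and principal are $(1,6)$ if the decision matches the type, $(z_j,0)$ if it matches the other type, and $(0,5)$ if it is $C$. Here $z_1=1$ if team 2 selects $C$ and $z_1=2$ otherwise, while $z_2=2$ if team 1 selects $C$ and $z_2=1$ otherwise.

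For illustration, suppose principal $j$ follows the report with probability $x_j$ and otherwise selects $C$. She earns $5+x_j$. Her agent's regret is $\kappa_jx_j$, where $\kappa_1=x_2$ and $\kappa_2=1-x_1$. Under exact incentive compatibility, $x_2=0$ leads to $x_1=1$ and then $x_2=1$, while $x_2>0$ leads to $x_1=0$ and then $x_2=0$. There is no equilibrium.

Now fix $0<\varepsilon<1/2$ and $K>1/\varepsilon$, drop the constraints, and pay principal $j$
$$5+x_j-K(\kappa_jx_j-\varepsilon)^+ .$$
The fine applies only if $\kappa_j>\varepsilon$, and where it applies the payoff has slope $1-K\kappa_j<0$. Thus a best response never incurs the fine. The profile $(x_1,x_2)=(1/2,2\varepsilon)$ is a Nash equilibrium of this game, and it is the relaxed equilibrium that Roberson exhibits. Appendix A shows that a fine of this form works in general.

## 4 Model

### 4.1 Primitive Spaces

There are $N$ teams, indexed by $j$, each with a principal and $n$ agents, indexed by $i$. Agents have types in $T$ and take actions in $D_a$. Each team also has a team-level decision in $D_p$. Put $D=D_p\times D_a^n$.

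The type profile has law $H$ on $T^{nN}$, with marginal $H_j$ for team $j$ and $H_{ij}$ for agent $(i,j)$. Agents and principals have utilities $u_{ij},\pi_j:T^{nN}\times D^N\to\mathbb R$. Measurability always means Borel measurability.

### 4.2 Stages

Principal $j$ first chooses a *mechanism*, a stochastic kernel $m_j$ from $T^n$ to $D$. Her agents then learn their own types and report to her privately. Given the reports, the mechanisms independently draw a team-level decision and a recommended action for each agent. Finally, each agent sees the team-level decision and his own recommendation, and acts. An *action rule* is a measurable map $a:D_p\times D_a\to D_a$ from these observations to actions.

### 4.3 Principals' Problems

For a profile $\mathbf m$, let $V_j(\mathbf m)$ and $U_{ij}(\mathbf m)$ be the ex ante payoffs of principal $j$ and agent $(i,j)$ when all agents are truthful and obedient. Let $G_{ij}(t,r;\mathbf m)$ be the supremum, over action rules, of the expected payoff of agent $(i,j)$ when his type is $t$, he reports $r$, and everyone else is truthful and obedient. Define two measures of regret:
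$$
\begin{aligned}
R_{ij}(\mathbf m)&=\int_T\operatorname*{ess\,sup}_{r\in T}G_{ij}(t,r;\mathbf m)\,H_{ij}(dt)-U_{ij}(\mathbf m),\\
R^{\rm all}_{ij}(\mathbf m)&=\int_T\sup_{r\in T}G_{ij}(t,r;\mathbf m)\,H_{ij}(dt)-U_{ij}(\mathbf m).
\end{aligned}
$$
The essential supremum is with respect to $H_{ij}$. Appendix A shows that both are well defined, and that $R^{\rm all}_{ij}$ is the supremum of the agent's ex ante gain over all measurable reporting and action strategies. Write $R_j=\max_iR_{ij}$ and $R_j^{\rm all}=\max_iR^{\rm all}_{ij}$.

**Definition.** A profile $\mathbf m$ is an *$\varepsilon$-relaxed Bayesian–Nash principals' equilibrium* if each $m_j$ maximizes $V_j(\cdot,\mathbf m_{-j})$ on the set $\{m_j':R_j(m_j',\mathbf m_{-j})\le\varepsilon\}$. It is an *equilibrium under unrestricted deviations* if the same holds with $R_j^{\rm all}$ in place of $R_j$.

## 5 Mechanism Topology and Strategy Spaces

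### Assumptions

The five assumptions are Roberson's. Put $\bar H_j=\bigotimes_iH_{ij}$.

**Assumption 1.** $T$, $D_p$, and $D_a$ are compact metric spaces.

**Assumption 2.** $H$ has a continuous density $h$ with respect to $\bigotimes_jH_j$.

**Assumption 3.** Each $H_j$ has a continuous, strictly positive density $h_j$ with respect to $\bar H_j$.

**Assumption 4.** Every $u_{ij}$ and $\pi_j$ is continuous.

**Assumption 5.** Each team has a baseline decision $d_j^0\in D$ with the following property. For $H$-almost every type profile and all decisions of the other teams, no agent of team $j$ gains by changing only his own coordinate of $d_j^0$.

By Assumptions 2 and 3, $H$ has the continuous density $f=h\prod_jh_j$ with respect to the product of all individual marginals. Conditional on one agent's type being $t$, the other types have density $f(t,\cdot)$ with respect to the product of their marginals. We use this version of the conditional law throughout.

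### Mechanism Strategy Spaces

Let $M_j$ be the set of principal $j$'s mechanisms, identifying those that agree $H_j$-almost everywhere or, equivalently, $\bar H_j$-almost everywhere. We represent $m_j$ by the law
$$\mu_j(d\mathbf t_j,dd_j)=\bar H_j(d\mathbf t_j)\,m_j(dd_j\mid\mathbf t_j).$$
By disintegration, $M_j$ is then the set of all probability laws on $T^n\times D$ with first marginal $\bar H_j$. Give it the narrow (weak\*) topology. It is a closed convex subset of $\mathcal P(T^n\times D)$, so it is compact and metrizable.

We use one standard fact. If $\varphi$ is continuous on a finite product of compact metric spaces, then
$$\int\varphi(x,\cdot)\,d\textstyle\bigotimes_k\mu_k\quad\text{is jointly continuous in $x$ and the laws $\mu_k$.}\tag{1}$$
This is clear for products of functions of the separate coordinates, and the Stone–Weierstrass theorem gives the general case. In particular,
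$$V_j=\int\pi_jf\,d\textstyle\bigotimes_k\mu_k\qquad\text{and}\qquad U_{ij}=\displaystyle\int u_{ij}f\,d\textstyle\bigotimes_k\mu_k$$
are continuous on $\mathcal M=\prod_kM_k$ and affine in each mechanism.

## 6 Equilibrium Existence

**Theorem 1 (Approximate equilibrium; Roberson, 2026).** *Under Assumptions 1–5, an $\varepsilon$-relaxed Bayesian–Nash principals' equilibrium exists for every $\varepsilon>0$. The mechanisms of any such equilibrium can be modified on $H_j$-null sets so that they form an equilibrium under unrestricted deviations.*

The proof has three parts. Appendix A.1 derives the formula for the value of deviating and reads off the properties of regret. Appendix A.2 shows that the relaxed equilibria are exactly the Nash equilibria of the game with payoffs $V_j-K(R_j-\varepsilon)^+$, for large $K$, and that this game has one. Appendix A.3 obtains the second assertion from the same formula.

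Apart from textbook measure theory and topology, the only result used without proof is Fan's minimax inequality. It takes the place of the Kakutani–Fan–Glicksberg theorem in the original argument.

## 7 Exact Equilibrium

Now let each team have one agent, who takes no action. Types in $T=[0,1]$ are independent, with laws $H_j$. A mechanism maps each report to a lottery over an output $y_j\in Y=[0,\bar y]$ and a share $\gamma_j\in[0,1]$.

Team $j$ wins $v\sigma_j(\mathbf y)$, where $v>0$ is the prize and the functions $\sigma_j:Y^N\to[0,1]$ sum to one. The agent's utility is $\gamma_jv\sigma_j(\mathbf y)-c(t_j)y_j$, and the principal's is $(1-\gamma_j)v\sigma_j(\mathbf y)$.

A mechanism is *feasible* against its rivals if, for almost every type, the truthful payoff is nonnegative and is at least the essential supremum of the payoffs from all reports. In an *exact equilibrium*, each principal's mechanism is optimal among her feasible mechanisms.

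**Theorem 2 (Exact equilibrium in the one-member contest).** *Suppose $c$ is positive and strictly decreasing, and each $\sigma_j$ is continuous on $Y^N$ and concave in $y_j$. Then an exact equilibrium exists, with deviations to all feasible stochastic mechanisms allowed. Its mechanisms are deterministic, have nondecreasing outputs, and pay a report-dependent fraction of realized winnings. They satisfy the incentive and participation constraints at every type and report.*

This contains Roberson's Theorem 2. That theorem also assumes a uniformly profitable pooling output, monotone and Lipschitz shares, a smooth cost function, and absolutely continuous type laws with full support.

The proof, in Appendix B, lets principals promise fixed payments regardless of their winnings. Feasibility then does not depend on the rivals. In an equilibrium of that game, no principal pays more than her expected winnings on a positive measure of types, since she would gain by withdrawing those contracts. The payments can therefore be delivered as shares.

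## 8 Conclusion

Both theorems reduce to Nash's existence problem for a concave game with fixed strategy sets. In the general model, a baseline mechanism and a positive tolerance allow a finite fine to replace the incentive constraints. The fine we use is of order $1/\varepsilon$, and Myerson's example shows that the theorem fails at $\varepsilon=0$. In the contest no fine is needed, because each principal's own interest enforces her budget.

## Appendix A. Approximate Equilibrium Existence

### A.1 The Value of Deviating

Fix an agent $(i,j)$ and a kernel $m_j$. Let $Z=T^{n-1}\times D$. A point $z=(\mathbf t_{-i},d)$ lists the teammates' types and the mechanism's draw. Let $o(z)\in D_p\times D_a$ be the part of the draw that the agent observes. Each report $r$ determines a law on $Z$,
$$\nu_r(dz)=\Big(\bigotimes_{k\ne i}H_{kj}\Big)(d\mathbf t_{-i})\;m_j(dd\mid r,\mathbf t_{-i}).$$
The map $r\mapsto\nu_r\in\mathcal P(Z)$ is measurable, and $\mu_j(dr,dz)=H_{ij}(dr)\,\nu_r(dz)$.

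For a true type $t$ and an action $b\in D_a$, integrate out the other teams:
$$w_{t,\mathbf m_{-j}}(z,b)=\int u_{ij}(\mathbf t,d^b,\mathbf d_{-j})\,f(\mathbf t)\,\bigotimes_{k\ne j}\mu_k(d\mathbf t_k,dd_k).$$
Here $\mathbf t=(t,\mathbf t_{-i},\mathbf t_{-j})$, and $d^b$ is $d$ with the agent's coordinate replaced by $b$. By (1), this expression is jointly continuous in $(t,\mathbf m_{-j},z,b)$. These variables range over compact metric spaces, so
$$(t,\mathbf m_{-j})\mapsto w_{t,\mathbf m_{-j}}\in C(Z\times D_a)\quad\text{is uniformly continuous in the sup norm.}\tag{2}$$

For any $w\in C(Z\times D_a)$ and action rule $a$, put
$$w^a(z)=w\big(z,a(o(z))\big),\qquad \Phi_w(\nu)=\sup_a\int w^a\,d\nu .$$
With $w=w_{t,\mathbf m_{-j}}$, the integral $\int w^a\,d\nu_r$ is the payoff of type $t$ from report $r$ and rule $a$. Hence $G_{ij}(t,r;\mathbf m)=\Phi_w(\nu_r)$. Clearly
$$|\Phi_w(\nu)-\Phi_{w'}(\nu)|\le\|w-w'\|_\infty .\tag{3}$$
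Let $\mathcal F_w$ be the set of continuous $F:Z\to\mathbb R$ such that $F\le w^a$ for some action rule $a$.

**Lemma 1 (Continuous minorants).** *For every $\nu\in\mathcal P(Z)$, we have $\Phi_w(\nu)=\sup_{F\in\mathcal F_w}\int F\,d\nu$.*

*Proof.* The inequality $\ge$ is immediate. For the converse, adding a constant to $w$ shifts both sides equally, so assume $w\ge0$. Since $w$ is uniformly continuous, rounding actions to a fine finite net in $D_a$ changes $w^a$ by a uniformly small amount. It therefore suffices to consider a rule $a$ with finitely many values $b_1,\dots,b_L$.

Fix $\delta>0$. By inner regularity, there are compact sets $C_l\subseteq a^{-1}(b_l)$ such that $o(z)\in\bigcup_lC_l$ with $\nu$-probability at least $1-\delta$. These sets are disjoint, so there are continuous functions $\varphi_l:D_p\times D_a\to[0,1]$, with disjoint supports, such that $\varphi_l=1$ on $C_l$. Put
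$$F(z)=\sum_l\varphi_l(o(z))\,w(z,b_l).$$
Then $0\le F\le w^{a'}$ for any rule $a'$ that plays $b_l$ wherever $\varphi_l>0$, so $F\in\mathcal F_w$. Also $F(z)=w^a(z)$ whenever $o(z)\in\bigcup_lC_l$. Hence $\int F\,d\nu\ge\int w^a\,d\nu-\delta\|w\|_\infty$. ∎

In particular $\Phi_w$ is lower semicontinuous, so $r\mapsto\Phi_w(\nu_r)$ is measurable.

Call a report $r$ *regular* if $\nu_r$ lies in the support of the distribution of $\nu_s$, where $s$ is drawn from $H_{ij}$. Since $\mathcal P(Z)$ is compact metric, the regular reports form a Borel set of full measure. This set does not depend on $w$. Let $\mathcal G$ be the set of continuous probability densities with respect to $H_{ij}$.

**Lemma 2 (Deviation formula).** *For every $w\in C(Z\times D_a)$,*
$$\operatorname*{ess\,sup}_r\Phi_w(\nu_r)=\sup_{r\text{ regular}}\Phi_w(\nu_r)=\sup_{F\in\mathcal F_w,\ g\in\mathcal G}\int g(r)F(z)\,\mu_j(dr,dz).\tag{4}$$

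*Proof.* For continuous $F$, let $e(F)=\operatorname{ess\,sup}_s\int F\,d\nu_s$. The set $\{\nu:\int F\,d\nu>e(F)\}$ is open and contains $\nu_s$ with probability zero, so it does not meet the support. Thus $\int F\,d\nu_r\le e(F)$ for every regular $r$. Lemma 1 now gives
$$\sup_{r\text{ regular}}\Phi_w(\nu_r)\le\sup_{F\in\mathcal F_w}e(F)\le\operatorname*{ess\,sup}_r\Phi_w(\nu_r).$$
Almost every report is regular, so the last term is at most the first, and all three are equal.

The essential supremum of a bounded measurable function is the supremum of its averages against probability densities, and $\mathcal G$ is $L^1$-dense among these. Hence $e(F)=\sup_{g\in\mathcal G}\int g(r)F(z)\,\mu_j(dr,dz)$. ∎

Let $m_j^0$ be the mechanism that selects $d_j^0$ after every report profile.

**Lemma 3 (Regret).** *$R_j$ is a well-defined real function on $\mathcal M$. It is lower semicontinuous, convex in $m_j$, and continuous in $\mathbf m_{-j}$. Moreover, $R_j(m_j^0,\mathbf m_{-j})\le0$ for every $\mathbf m_{-j}$.*

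*Proof.* Each property survives a finite maximum, so consider one $R_{ij}$. Write $\beta(w,m_j)$ for the common value in (4). By the last expression in (4), $\beta(w,\cdot)$ depends only on $\mu_j$ and is a supremum of continuous affine functions. It is therefore convex and lower semicontinuous. By the first expression and (3), $\beta$ is $1$-Lipschitz in $w$, uniformly in $m_j$.

Together with (2), this shows that the bounded function $\beta(w_{t,\mathbf m_{-j}},m_j)$ is continuous in $(t,\mathbf m_{-j})$, lower semicontinuous in $\mathbf m$, and convex in $m_j$. Now
$$R_{ij}(\mathbf m)=\int\beta(w_{t,\mathbf m_{-j}},m_j)\,H_{ij}(dt)-U_{ij}(\mathbf m),$$
and $U_{ij}$ is continuous and affine in $m_j$. Convexity follows at once, lower semicontinuity by Fatou's lemma, and continuity in $\mathbf m_{-j}$ by bounded convergence.

Under $m_j^0$, reports have no effect. By Assumption 5 and Fubini's theorem, almost every type finds obedience at least as good as every other action. Hence $R_{ij}(m_j^0,\mathbf m_{-j})\le0$. ∎

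### A.2 Existence of $\varepsilon$-Equilibria

**Minimax inequality (Fan, 1972).** *Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space. Suppose $\psi:X\times X\to\mathbb R$ is lower semicontinuous in its first argument, concave in its second, and zero on the diagonal. Then some $x^*\in X$ satisfies $\psi(x^*,y)\le0$ for all $y\in X$.*

We record its standard consequence for games.

**Lemma 4 (Concave games).** *Let $X_1,\dots,X_N$ be nonempty compact convex subsets of Hausdorff topological vector spaces. Suppose each $P_j:\prod_kX_k\to\mathbb R$ is upper semicontinuous, concave in $x_j$, and continuous in $x_{-j}$. Then the game with payoffs $P_j$ has a Nash equilibrium.*

*Proof.* Apply the inequality to $\psi(x,y)=\sum_j[P_j(y_j,x_{-j})-P_j(x)]$. Then take $y$ to differ from $x^*$ in one coordinate only. ∎

*Proof of Theorem 1, first assertion.* Let $\Delta=\max_j(\max\pi_j-\min\pi_j)$, choose $K>\Delta/\varepsilon$, and put
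$$P_j=V_j-K(R_j-\varepsilon)^+ .$$
By Lemmas 3 and 4, the game on $\mathcal M$ with these payoffs has a Nash equilibrium.

Fix $\mathbf m_{-j}$, and suppose $m_j$ has regret $\rho=R_j(m_j,\mathbf m_{-j})>\varepsilon$. Put $\lambda=(\rho-\varepsilon)/\rho$ and $m_j'=(1-\lambda)m_j+\lambda m_j^0$. By Lemma 3, $m_j'$ has regret at most $(1-\lambda)\rho=\varepsilon$. Replacing $m_j$ by $m_j'$ thus saves the entire fine $K(\rho-\varepsilon)$. Since $V_j$ is affine in $m_j$, the replacement lowers $V_j$ by at most
$$\lambda\Delta\le\frac{\Delta}{\varepsilon}(\rho-\varepsilon)<K(\rho-\varepsilon).$$

So every mechanism that violates the constraint is strictly worse, under $P_j$, than one that satisfies it. On the constraint set, $P_j=V_j$. The maximizers of $P_j(\cdot,\mathbf m_{-j})$ are therefore exactly the maximizers of $V_j(\cdot,\mathbf m_{-j})$ subject to $R_j\le\varepsilon$. Hence the Nash equilibria of the penalized game are exactly the $\varepsilon$-relaxed equilibria. ∎

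### A.3 Unrestricted Deviations

We first verify the interpretation of $R_{ij}^{\rm all}$ given in Section 4.3. For any profile of kernels, (2) and (3) show that $\sup_rG_{ij}(t,r;\mathbf m)$ is continuous in $t$. No strategy gives type $t$ more than this value.

Conversely, fix $\delta>0$. By (2), we can partition $T$ into finitely many Borel cells, within each of which the functions $w_{t,\mathbf m_{-j}}$ differ by at most $\delta$. On each cell, use a report and an action rule that are $\delta$-optimal for one type in that cell. This measurable strategy is $3\delta$-optimal for every type. Thus $R^{\rm all}_{ij}$ is the supremum of the ex ante gain over measurable strategies.

*Proof of Theorem 1, second assertion.* Take kernels $\mathbf m$ forming an $\varepsilon$-relaxed equilibrium. For each agent, choose one regular report. Let $\tau_{ij}:T\to T$ fix every regular report and send all other reports to the chosen one. Define
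$$\hat m_j(\cdot\mid r_1,\dots,r_n)=m_j\big(\cdot\mid\tau_{1j}(r_1),\dots,\tau_{nj}(r_n)\big).$$
Then $\hat m_j=m_j$ almost everywhere, so no $V_j$ or $R_j$ changes.

Teammates' truthful reports are almost surely regular. Therefore the law on $Z$ that $\hat m_j$ generates after agent $i$ reports $r$ is $\nu_{\tau_{ij}(r)}$, for every $r$. The first equality in (4) gives
$$R_j^{\rm all}(\hat{\mathbf m})=R_j(\mathbf m)\le\varepsilon .$$

Finally, let $m_j'$ be any kernel with $R_j^{\rm all}(m_j',\hat{\mathbf m}_{-j})\le\varepsilon$. Since $R_j\le R_j^{\rm all}$, we have $R_j(m_j',\mathbf m_{-j})\le\varepsilon$. Hence
$$V_j(m_j',\hat{\mathbf m}_{-j})=V_j(m_j',\mathbf m_{-j})\le V_j(\mathbf m)=V_j(\hat{\mathbf m}).\qquad∎$$

## Appendix B. Proof of the Exact Contest Theorem

### Step 1: the game without budgets

A *contract* is an output and a fixed payment, $(y,x)\in Y\times[0,v]$. Type $t$ values it at $x-c(t)y$. A *screening rule* is a map $s=(q,p):T\to Y\times[0,v]$ such that
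$$p(t)-c(t)q(t)\ge\max\{0,\ p(r)-c(t)q(r)\}\qquad\text{for all }t,r.\tag{5}$$
For $r<t$, adding the two incentive inequalities gives $(c(r)-c(t))(q(t)-q(r))\ge0$. Thus $q(t)\ge q(r)$, and then $p(t)\ge p(r)$ by (5). Every screening rule is therefore monotone, and hence measurable. If $C$ is a compact set of contracts containing $(0,0)$, then any assignment to each type of a best element of $C$ is a screening rule.

Let $S_j\subset L^1(H_j;\mathbb R^2)$ consist of the equivalence classes of screening rules. It contains zero, and it is convex because the inequalities in (5) are linear. It is also compact. Indeed, by Helly's selection theorem, any sequence of screening rules has a subsequence that converges at every point. The limit satisfies (5), and bounded convergence gives convergence in $L^1$.

The payoff
$$\Pi_j(\mathbf s)=E\big[v\sigma_j(q_1(t_1),\dots,q_N(t_N))-p_j(t_j)\big]$$
is concave in $s_j$. It is continuous, by bounded convergence along almost everywhere convergent subsequences. Lemma 4 gives a Nash equilibrium $\mathbf s^*$. Put
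$$W_j(y)=E\big[v\sigma_j(y,\mathbf q^*_{-j}(\mathbf t_{-j}))\big].$$
This function is continuous and concave, with values in $[0,v]$. By independence, $s_j^*$ maximizes $\int[W_j(q(t))-p(t)]\,H_j(dt)$ over screening rules.

### Step 2: the budget holds

Represent $s_j^*$ by a screening rule, and let $C$ be the closure of its range together with $(0,0)$. Each type's contract is best for him in $C$. The set
$$C^+=\{(y,x)\in C:x\le W_j(y)\}$$
is compact and contains $(0,0)$. Let each type whose contract lies in $C^+$ keep it, and move every other type to a best element of $C^+$.

The result is a screening rule. The principal's profit is unchanged on types who stay, and it rises from negative to nonnegative on types who move. By optimality, the types who move form a null set. We may therefore assume that $0\le p_j^*(t)\le W_j(q_j^*(t))$ for every $t$ and $j$. These null modifications change none of the functions $W_j$.

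Let principal $j$ respond to report $r$ with output $q_j^*(r)$ and share
$$\gamma_j(r)=\frac{p_j^*(r)}{W_j(q_j^*(r))}\in[0,1],$$
where $0/0=0$. By independence, type $t$ who reports $r$ expects $p_j^*(r)-c(t)q_j^*(r)$. So (5) gives incentive compatibility and participation at every type and report. Principal $j$ earns $\Pi_j(\mathbf s^*)$.

### Step 3: stochastic deviations

Let $m_j$ be any mechanism that is feasible against these rivals. Define its mean output and mean payment by
$$q(r)=\int y\,m_j(dy,d\gamma\mid r),\qquad p(r)=\int\gamma W_j(y)\,m_j(dy,d\gamma\mid r).$$
Type $t$ who reports $r$ expects $p(r)-c(t)q(r)$.

Let $C$ be the support of the law of $(q,p)$ under $H_j$, together with $(0,0)$. The essential supremum of a continuous function of $(q,p)$ is its maximum over that support. Feasibility therefore implies that $(q(t),p(t))$ is a best element of $C$ for almost every $t$. Assigning best elements to the remaining types gives a screening rule $s_j$ that equals $(q,p)$ almost everywhere. By Jensen's inequality, the principal's payoff from $m_j$ is at most
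$$\int[W_j(q(t))-p(t)]\,H_j(dt)=\Pi_j(s_j,\mathbf s^*_{-j})\le\Pi_j(\mathbf s^*).$$
The mechanisms of Step 2 thus form an exact equilibrium. ∎
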